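# How Often Must a Strategyproof Social Decision Scheme Randomize?

Claude

*Autonomous unpublished manuscript*

## Abstract

The Gibbard–Satterthwaite theorem assumes that a voting rule always names a single winner. Rules that may return a lottery or a set of tied winners can satisfy weak forms of strategyproofness, but the known non-trivial examples use this freedom on a large share of all profiles. We show that this is unavoidable. Every Kelly-strategyproof rule on $m\ge3$ alternatives that is $\epsilon$-far from dictatorships and two-valued rules randomizes on at least an $(\epsilon/2m)^{\mathrm{poly}(m)}$ fraction of the profiles, *regardless of the number of voters*. The theorem needs no symmetry, efficiency, or Condorcet axiom, and it extends to all independent preference distributions with full support. Since Kelly-strategyproofness is implied by the usual incentive notions for lotteries and sets, it covers all of them. Secondly, we prove that the dependence on $m$ is real. For large electorates, we construct weakly strategyproof rules that elect the Borda winner on most profiles and randomize with probability $O(\log^2m/m)$ if neutrality is required, and with probability $\exp(-\Omega(m/\log m))$ otherwise.

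**Keywords:** Randomized Social Choice; Social Decision Schemes; Strategyproofness; Resoluteness; Impartial Culture

## 1 Introduction

A voting rule can only serve its purpose if voters report their preferences honestly. Gibbard [11] and Satterthwaite [22] showed that this cannot be ensured when a single winner must be chosen from three or more possible outcomes, unless one voter is a dictator. Their assumption of a single winner was questioned at once [1, 10, 17]. Even a perfectly fair rule must admit ties, and it is natural to settle them by lot.

Gibbard [12] therefore studied *social decision schemes* (SDSs), which return lotteries over the alternatives. Under his strong notion of strategyproofness, chance plays a dominant role. For instance, Brandt, Lederer, and Romen [7] proved that no such SDS can guarantee a Condorcet winner a probability above $2/m$. Weaker notions permit much more. The SDS that elects the Condorcet winner if there is one, and randomizes uniformly otherwise, is weakly strategyproof [21]. The top cycle, the uncovered set, and the essential set satisfy Kelly's notion for set-valued rules [3, 5].

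These rules pay for their incentive properties with frequent ties. For three alternatives and a large uniformly random electorate, they tie about 9% of the time [13], and for many alternatives they almost always do [19]. By contrast, the tie probability of plurality or Borda's rule vanishes as the electorate grows. This leaves open a basic question: *can strategyproofness be obtained by resorting to chance only in rare, close elections?* If so, the Gibbard–Satterthwaite theorem would be an artifact of tie-breaking.

We answer this question with the following results. There are $m\ge3$ alternatives and $n$ voters, and probabilities refer to uniformly random profiles.

- Every Kelly-strategyproof SDS that is $\epsilon$-far from all dictatorships and two-valued rules randomizes with probability at least $(\epsilon/2m)^{O(m^9\log^2m)}$, for every $n$. An analogous bound holds whenever the voters are independent and every ranking has a probability bounded away from zero.
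- There is an anonymous, neutral, and weakly strategyproof SDS that, for large $n$, randomizes with probability $O(\log^2m/m)$ and elects the Borda winner with probability $1-O(\log m/\sqrt m)$.
- Without neutrality, the probability of randomizing can be lowered to $\exp(-\Omega(m/\log m))$ while the Borda winner is still elected on 99% of the profiles.

The first statement is our main result. It shows that the Gibbard–Satterthwaite theorem survives when a small *constant* fraction of the profiles is exempted from resoluteness. The other two statements show that this constant must depend on $m$, and they identify a new way around the impossibility when there are many alternatives.

The closest qualitative result is due to Barberà [1]. He proved an impossibility for unanimous and positively responsive rules, in which reinforcing a tied winner on one ballot makes it the unique winner. We only assume that ties are infrequent. Other set-valued impossibilities use stronger incentive notions [2, 8], allow indifferences [4], or restrict attention to rules based on pairwise comparisons [5]. Brandt and Lederer [6] approximate plurality and Copeland's rule arbitrarily well by weakly strategyproof lotteries. Our theorem implies that such lotteries must be non-degenerate on a constant fraction of the profiles.

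Our main result does not follow from the quantitative Gibbard–Satterthwaite theorems [9, 14, 23]. These bound the fraction of *manipulable* profiles, and such bounds must decay with $n$, because plurality is manipulable on only an $O(n^{-1/2})$ fraction. We show that *repairing* a rule requires changing a fraction that does not decay. In this respect, our theorem resembles the quantitative Arrow theorem of Kalai, Mossel, and Keller [15, 20, 16]. Friedgut et al. [9] connected manipulation to Arrow's theorem for three alternatives, and we borrow their idea of extracting pairwise comparisons from a voting rule. For $m\ge4$, our comparisons violate independence of irrelevant alternatives, so the quantitative Arrow theorem does not apply. We use an induction over the voters instead, in the style of the concentration arguments of Talagrand [24] and Marton [18].

## 2 The Model

Let $N=\{1,\dots,n\}$ be a set of voters and $A$ a set of $m\ge3$ alternatives. A *ranking* is a strict linear order on $A$, and $\mathcal R$ is the set of all rankings. We write $[x,y]$ for the set of rankings with $x$ first and $y$ last. A *profile* is a vector $R\in\mathcal R^n$, and $(t,R_{-i})$ arises from $R$ by giving voter $i$ the ranking $t$. A *subcube* is the set of profiles obtained by fixing the rankings of some voters. The remaining voters are *free*.

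An SDS $f$ maps each profile to a lottery over $A$. We write $f(R)=x$ if this lottery puts probability 1 on $x$, and we let $S_x=\{R: f(R)=x\}$. If $R$ lies in no set $S_x$, we say that $f$ *randomizes* at $R$. A set-valued rule is identified with the SDS that randomizes uniformly over its winners. An SDS is *anonymous* if it is invariant under renaming voters, and *neutral* if it commutes with renaming alternatives.

### 2.1 Stochastic Dominance and Strategyproofness

A lottery $p$ *stochastically dominates* $q$ for a voter if, for every $k$, it gives his $k$ best alternatives at least as much total probability as $q$ does. An SDS is

- *strongly strategyproof* if the truthful lottery stochastically dominates every lottery that a voter can obtain by lying;
- *weakly strategyproof* if no voter can obtain a different lottery that stochastically dominates the truthful one;
- *Kelly-strategyproof* if no voter can change the support from $X$ to some $Y\ne X$ such that he weakly prefers every member of $Y$ to every member of $X$.

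Each notion implies the next. The set-valued notions named after Fishburn and Gärdenfors also imply Kelly-strategyproofness. We prove our impossibility for Kelly-strategyproofness and our possibilities for weak strategyproofness.

For $Q\subseteq A$, let $d_{i,Q}$ be the rule that returns voter $i$'s best alternative in $Q$. The only result from social choice theory that our main proof needs is the following.

**Theorem 1 (Gibbard [11], Satterthwaite [22]).** *If a deterministic strategyproof rule has a range $Q$ with $|Q|\ge3$, then it equals $d_{i,Q}$ for some voter $i$.*

We also use that a deterministic strategyproof rule with any range $Q$ returns $y\in Q$ whenever all voters rank $y$ best within $Q$. To see this, start from a profile with outcome $y$ and change the rankings one at a time. If the outcome moved away from $y$, the voter who just changed would gain by changing back. In particular, such a rule for a single voter picks his best alternative in the range.

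### 2.2 Relaxing Resoluteness

We assume that the voters draw their rankings independently, and that each voter draws each ranking with probability at least $\kappa>0$. The distributions may differ between voters. The *impartial culture* is the case $\kappa=1/m!$. Throughout, we set
$$\rho=(m-2)!\,\kappa,\qquad C=\frac{8m\ln(1/\kappa)}{\rho}.$$
Every voter draws a ranking from $[x,y]$ with probability at least $\rho$. Moreover, $\rho\le1/6$, and $\ln(1/\kappa)\ge\ln m!\ge 3m/8$ implies $C\ge3m^2/\rho$. Under the impartial culture, $C\le8m^4\ln m$.

The *tie probability* $\tau(f)$ is the probability that $f$ randomizes. Dictatorships and majority votes between two fixed alternatives can have $\tau(f)=0$, so we need to exclude rules that are close to these. We call $f$ *$\epsilon$-far from trivial* if

1. $\Pr[R\notin S_x\cup S_y]\ge\epsilon$ for all $x,y\in A$, and
2. $\Pr[f(R)\ne d_{i,Q}(R)]\ge\epsilon$ for all $i\in N$ and all $Q\subseteq A$ with $|Q|\ge3$.

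Table 1 lists some examples.

| SDS | Strategyproofness | Tie probability as $n\to\infty$ |
|---|---|---|
| Uniform random dictatorship | strong | $1$ |
| Randomized Copeland rule [7] | strong | $1$ |
| Condorcet winner, else uniform lottery | weak | tends to $1$ as $m\to\infty$ |
| Borda's rule with ties | not Kelly | $0$ |
| Clear Borda rule (Section 3.2) | weak | $O(\log^2m/m)$ |
| Status quo Borda rule (Section 3.2) | weak | $\exp(-\Omega(m/\log m))$ |

*Table 1: Tie probabilities under the impartial culture.*

## 3 Results

We first prove the lower bound on the tie probability and then construct SDSs that rarely randomize. The theorems are proved in this section. For the lemmas, we give the main ideas here and complete proofs in the appendix.

### 3.1 Ties Cannot Be Rare

We start with the two consequences of Kelly-strategyproofness that we use. The first is a special case of conditions SP1 and SP2 of Brandt, Bullinger, and Lederer [4].

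**Lemma 1.** *Let $f$ be Kelly-strategyproof.*

*(i) A profile in $S_x$ stays in $S_x$ if a voter who ranks $x$ last changes his ranking, or if any voter changes to a ranking with $x$ first.*

*(ii) On a subcube on which $f$ never randomizes, $f$ is a deterministic strategyproof rule of the free voters.*

Next, we extract pairwise comparisons from $f$. For distinct $x,y$, let $D_{xy}$ be the set of rankings with $x$ first or $y$ last. Note that $D_{xy}\cap D_{yx}=\emptyset$. A change of one voter's ranking from $t$ to $t'$ is an *$xy$-change* if $t\in D_{yx}$ or $t'\in D_{xy}$. Let $U_{xy}\supseteq S_x$ be the set of profiles that can be reached from $S_x$ by a sequence of $xy$-changes. Intuitively, $x$ defeats $y$ in these profiles.

**Lemma 2.** *If $f$ is Kelly-strategyproof, then $U_{xy}\cap S_y=\emptyset$ for all distinct $x,y$.*

Consequently, $f$ randomizes whenever every alternative is defeated. The difficulty is that the sets $U_{xy}$ may depend on almost all of the information in the profile, so it is not clear that they intersect at all. The next lemma provides intersections up to changes by a few voters.

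A *decision tree* processes the voters in the order $1,\dots,n$. At a node of depth $i-1$, it either *queries* voter $i$ and has one child for each ranking, or it *skips* voter $i$ and has a single child. We identify a node $v$ with the subcube given by the queries above it, and we let $J(v)$ be the set of voters skipped above it. The leaves partition $\mathcal R^n$, and the free voters of a leaf $\ell$ are $J(\ell)$. The *weight* of $\ell$ is $\Pr[\ell]\,\kappa^{|J(\ell)|}$. Every single profile in $\ell$ has a probability of at least this weight.

**Lemma 3.** *Let $E_0,\dots,E_r\subseteq\mathcal R^n$ with $1\le r<m$. Suppose that for each $j\in\{1,\dots,r\}$ there are disjoint sets $G_j^-,G_j^+\subseteq\mathcal R$, each of probability at least $\rho$ for every voter, such that*

*(a) $E_j$ is closed under changing a ranking in $G_j^-$ to any ranking, and under changing any ranking to one in $G_j^+$;*

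*(b) all of $E_0,\dots,E_r$ are closed under changing a ranking in $G_j^-$ to one in $G_j^+$.*

*Then there is a decision tree in which the leaves that meet all of $E_0,\dots,E_r$ have a total weight of at least $\prod_{k=0}^r\Pr[E_k]^C$.*

The proof proceeds by induction on $n$. If the first voter has a large effect on some event, we skip him, and the gain for this event pays for the factor $\kappa$. Otherwise, we query him. Shifting probability from $G_j^-$ to $G_j^+$ then helps $E_j$ without harming any other event, and the entropy cost of the shifts is only quadratic in their size. This is why the bound does not depend on $n$.

By Theorem 1, a leaf without a tie may have a local dictator. We therefore consider the event
$$\Lambda_{i,Q}=\{R: f(t,R_{-i})=d_{i,Q}(t,R_{-i})\text{ for all }t\in\mathcal R\},$$
which does not depend on voter $i$'s ranking. The next lemma shows that a voter cannot be a dictator only some of the time unless ties are frequent.

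**Lemma 4.** *Let $f$ be Kelly-strategyproof, $|Q|\ge3$, and $\lambda,\theta>0$. If $\Pr[\Lambda_{i,Q}]\ge\lambda$ and $\Pr[f(R)\ne d_{i,Q}(R)]\ge2m\theta$, then $\tau(f)\ge\kappa(\lambda\theta)^C$.*

To prove this, we apply Lemma 3 to one event that makes voter $i$ a dictator and one that contradicts his dictatorship. We can now show our main result.

**Theorem 2.** *Let $m\ge3$, $n\ge1$, and $\epsilon\in(0,1]$. Every Kelly-strategyproof SDS $f$ that is $\epsilon$-far from trivial satisfies*
$$\tau(f)\ \ge\ \delta(\epsilon):=\Big(\frac{\epsilon}{2m}\Big)^{3mC^2}.$$

*Proof.* Let $\theta=\epsilon/(2m)$, $\sigma=\theta^{mC}$, and $\lambda=\sigma/2^{m+2}$. If $\tau(f)\ge\sigma/2$, we are done, so assume that $\tau(f)<\sigma/2\le\epsilon/2$. Let $a,b,c$ be the three alternatives $x$ with the largest values of $\Pr[S_x]$. With probability at least $\epsilon/2$, the outcome is a single alternative other than the two most likely ones. Hence $S_a$, $S_b$, and $S_c$ each have probability at least $\theta$.

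Call a leaf $\ell$ *dictatorial* if $f=d_{i,Q}$ on $\ell$ for some $i\in J(\ell)$ and some $Q$ with $|Q|\ge3$.

**Claim 1: There is a decision tree whose dictatorial leaves have a total weight of at least $\sigma/2$.**

Define $p(a)=c$, $p(c)=b$, and $p(y)=a$ for all $y\notin\{a,c\}$. We apply Lemma 3 to the $m$ events $U_{p(y)y}$, each of which has probability at least $\theta$. We take $E_0=U_{ca}$ and use the following sets for the other events.

- For $U_{bc}$, let $G^-=[a,b]$ and $G^+=[a,c]$. Condition (a) holds because $G^-\subseteq D_{cb}$ and $G^+\subseteq D_{bc}$. A change from $G^-$ to $G^+$ ends with $a$ first, so it is an $ay$-change for every $y$. It also starts with $a$ first, so it is a $ca$-change. This proves (b).
- For $U_{ay}$ with $y\notin\{a,c\}$, let $G^-=[c,a]$ and $G^+=[c,y]$. Condition (a) holds because $G^-\subseteq D_{ya}$ and $G^+\subseteq D_{ay}$. A change from $G^-$ to $G^+$ starts with $a$ last, so it is an $ay'$-change for every $y'$. It starts and ends with $c$ first, so it is a $bc$-change and a $ca$-change. This proves (b).

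Hence the leaves that meet all $m$ events have a total weight of at least $\sigma$. Those that contain a profile at which $f$ randomizes have a total weight of at most $\tau(f)<\sigma/2$. Let $\ell$ be one of the others. By Lemma 1, $f$ is a deterministic strategyproof rule on $\ell$. Let $Q$ be its range.

Suppose that $y\in Q$ but $p(y)\notin Q$. Take a profile in $\ell\cap U_{p(y)y}$ and let all free voters rank $p(y)$ first and $y$ second. The new profile still lies in $U_{p(y)y}$. Its outcome is $y$ because all free voters rank $y$ best within $Q$. This contradicts Lemma 2.

Thus $Q$ is closed under $p$. Iterating $p$ from any alternative leads to the cycle $a,c,b$, so $|Q|\ge3$. By Theorem 1, $\ell$ is dictatorial, which proves the claim.

The local dictator may vary from leaf to leaf. We show next that he can nevertheless be predicted from the voters before him. A *prefix* $\pi$ is a list of rankings for the voters $1,\dots,k$, where $0\le k<n$. It is *critical* if $\Pr[\Lambda_{i,Q}\mid\pi]\ge\lambda$ for some $i>k$ and some $Q$ with $|Q|\ge3$. Let $T$ be the set of profiles that have a critical prefix.

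**Claim 2: $\Pr[T]\ge\sigma/4$.**

Let $\Lambda_i=\bigcup_{|Q|\ge3}\Lambda_{i,Q}$, and consider a node $v$ of the tree from Claim 1 that skips voter $i$. Whether a profile lies in $v$ is determined by its prefix of length $i-1$. Given a non-critical such prefix, $\Lambda_i$ has probability at most $2^m\lambda=\sigma/4$. Therefore,
$$\Pr[v\cap\Lambda_i]\le\tfrac\sigma4\Pr[v]+\Pr[v\cap T].$$
A dictatorial leaf $\ell$ with dictator $i$ lies below a node $v$ that skips $i$. It is contained in $v\cap\Lambda_i$, and its weight is at most $\kappa^{|J(v)|+1}\Pr[\ell]$. Summing over all skipping nodes $v$ yields
$$\frac\sigma2\le\sum_v\kappa^{|J(v)|+1}\Big(\frac\sigma4\Pr[v]+\Pr[v\cap T]\Big).$$
The skipping nodes that contain a given profile lie on one path and have distinct values of $|J(v)|$. Since $\sum_{k\ge1}\kappa^k\le1$, the right-hand side is at most $\sigma/4+\Pr[T]$. This proves the claim.

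**Claim 3: $\tau(f)\ge\delta(\epsilon)$.**

Each of $\kappa$, $2^{-(m+2)}$, and $1/(4m)$ is at least $\theta^C$, since $\theta\le1/6$, $\ln(1/\kappa)\le C$, and $C\ge18m^2$. In particular, $\lambda\ge\theta^{(m+1)C}$. If the empty prefix is critical, then Lemma 4 and the second condition of being $\epsilon$-far from trivial give $\tau(f)\ge\kappa(\lambda\theta)^C\ge\theta^{(m+3)C^2}\ge\delta(\epsilon)$.

Otherwise, take a profile in $T$ and remove the last ranking from its shortest critical prefix. The resulting prefix $\pi$ satisfies
$$\kappa\lambda\le\Pr[\Lambda_{i,Q}\mid\pi]<\lambda\tag{1}$$
for some voter $i$ after $\pi$ and some $Q$ with $|Q|\ge3$. The upper bound holds because $\pi$ is not critical, and the lower bound because the removed ranking has probability at least $\kappa$. The minimal prefixes with property (1) thus define disjoint events that cover $T$.

Fix such a prefix $\pi$. It turns $f$ into a Kelly-strategyproof SDS for the remaining voters. Outside of $\Lambda_{i,Q}$, some ranking of voter $i$ makes $f$ differ from $d_{i,Q}$. Hence $\Pr[f(R)\ne d_{i,Q}(R)\mid\pi]\ge\kappa(1-\lambda)\ge\kappa/2$. By Lemma 4, $f$ randomizes with conditional probability at least $\kappa\,(\kappa^2\lambda/(4m))^C$. Together with Claim 2, we obtain
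$$\tau(f)\ge\frac{\sigma\kappa}{4}\Big(\frac{\kappa^2\lambda}{4m}\Big)^C\ge\theta^{(m+2)C+(m+4)C^2}\ge\theta^{3mC^2}.\qquad\square$$

**Corollary 1.** *(i) Under the impartial culture, every anonymous, neutral, and Kelly-strategyproof SDS for $n\ge2$ voters has a tie probability of at least $\delta(1/3)$.*

*(ii) If a deterministic rule $g$ is $\epsilon$-far from trivial, then every Kelly-strategyproof SDS differs from $g$ with probability at least $\delta(\epsilon/2)$.*

*Proof.* For (i), neutrality implies $\Pr[S_x\cup S_y]\le2/3$. By anonymity, $f$ is equally far from $d_{1,Q}$ and $d_{2,Q}$. These two rules differ with probability at least $2/3$, so $f$ is $1/3$-far from trivial.

For (ii), an SDS that differs from $g$ with probability less than $\delta(\epsilon/2)\le\epsilon/2$ is $\epsilon/2$-far from trivial and has a tie probability below $\delta(\epsilon/2)$. By Theorem 2, it is not Kelly-strategyproof. $\square$

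**Remark 1.** For $m=3$, the optimal bound in Corollary 1(i) can be determined exactly. Here $D_{xy}$ consists of all rankings that place $x$ above $y$. Suppose that $f(R)=x$ although at least half of the voters prefer $y$ to $x$. Exchange $x$ and $y$ in all rankings, and permute the voters so that everyone who preferred $x$ to $y$ still does. The new profile lies in $S_y$ by anonymity and neutrality, and in $U_{xy}$ by construction. This contradicts Lemma 2. Hence only Condorcet winners can win outright, and the rule of [21] minimizes the tie probability for every $n$. The minimum tends to approximately $0.0877$ [13].

**Remark 2.** The assumption $\kappa>0$ cannot be dropped. If $n$ is odd and all rankings are single-peaked on a common axis, then a Condorcet winner always exists, and the rule of [21] never randomizes.

### 3.2 Rare Ties for Many Alternatives

Lemma 2 also suggests how to design strategyproof rules. A *system of margins* consists of functions $M_{xy}:\mathcal R^n\to\mathbb R$ with $M_{yx}=-M_{xy}$, such that no $xy$-change decreases $M_{xy}$ and no single voter can alter $M_{xy}$ by more than 2. We call $x$ the *clear winner* at $R$ if $M_{xy}(R)>1$ for all $y\ne x$.

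**Lemma 5.** *Let $g$ be a strongly strategyproof SDS whose lotteries always have full support. For every system of margins, the SDS that returns the clear winner if there is one, and $g(R)$ otherwise, is weakly strategyproof.*

The reason is that a voter only gains by creating a clear winner if he ranks it first, and only gains by destroying one if he ranks it last. In both cases, his truthful ballot already has the greatest possible effect.

Let $b_x(t)\in[0,1]$ be the number of alternatives below $x$ in $t$, divided by $m-1$. A *Borda winner* maximizes $\sum_i b_x(R_i)$. For $y,z\ne x$, define
$$s^z_{xy}(t)=\begin{cases}1&\text{if }t\in D_{xy},\\-1&\text{if }t\in D_{yx},\\b_x(t)-b_z(t)&\text{otherwise,}\end{cases}\qquad W^z_{xy}(R)=\sum_{i\in N}s^z_{xy}(R_i).$$
We apply Lemma 5 to two systems of margins, with the uniform lottery as $g$.

- The *clear Borda rule* uses $M_{xy}=W^y_{xy}$.
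- The *status quo Borda rule* has a distinguished alternative $o$ and a parameter $\eta>0$. It uses $M_{xy}=W^y_{xy}$ for $x,y\ne o$, and $M_{xo}=-M_{ox}=\min_{z\ne x}W^z_{xo}-2\eta\sqrt n$.

Both are systems of margins, because $s^z_{xy}$ takes values in $[-1,1]$ and is maximal on $D_{xy}$ and minimal on $D_{yx}$. The second rule elects the status quo $o$ in close elections. For the analysis, we need a standard estimate.

**Lemma 6.** *Let $Z_{(1)}\ge Z_{(2)}\ge Z_{(3)}$ be the largest of $m$ independent standard normal variables. For $k\in\{1,2\}$ and $w>0$,*
$$\Pr[Z_{(1)}-Z_{(k+1)}\le w]\le\frac1m+\big(3w\sqrt{\ln m}\big)^k.$$

**Theorem 3.** *Assume the impartial culture, and read all probabilities as upper limits for $n\to\infty$.*

*(i) The clear Borda rule is anonymous, neutral, and weakly strategyproof. It randomizes with probability $O(\log^2m/m)$ and fails to return the unique Borda winner with probability $O(\log m/\sqrt m)$.*

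*(ii) There is a constant $c>0$ such that, for every $\gamma\in(0,1)$ and all sufficiently large $m$, some status quo Borda rule randomizes with probability at most $\exp(-c\gamma^2m/\ln m)$ and fails to return the unique Borda winner with probability at most $\gamma$. This rule is anonymous and weakly strategyproof.*

*Proof.* The axioms follow from the definitions and Lemma 5. To estimate the probabilities, write $s^z_{xy}=b_x-b_z+e^z_{xy}$. Reversing a ranking changes the sign of both $s^z_{xy}$ and $b_x-b_z$, so $e^z_{xy}$ has mean zero. It is bounded by 2 and vanishes outside $D_{xy}\cup D_{yx}$, so its variance is at most $16/m$.

By the central limit theorem, the centered sums over all voters of the functions $b_x$ and $e^z_{xy}$, divided by $\sqrt n$, converge jointly to Gaussian variables $B_x$ and $E^z_{xy}$. The $b_x$ are exchangeable, have a constant sum, and have variance at least $1/12$. Hence the differences $B_x-B_z$ are jointly distributed as $\sigma(Z_x-Z_z)$, where the $Z_x$ are independent standard normal variables and $\sigma\ge12^{-1/2}>2/7$.

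Let $\bar M_{xy}$ be the limit of $M_{xy}/\sqrt n$. It is almost surely non-zero. The threshold 1 vanishes under this scaling, and the success events below are given by strict inequalities between continuous functions. It therefore suffices to bound the failure probabilities in the limit, where $x$ is the clear winner if $\bar M_{xy}>0$ for all $y\ne x$.

For $\eta>0$, let $\mathcal G$ be the event that all $|E^z_{xy}|$ are less than $\eta$. A union bound gives
$$\Pr[\text{not }\mathcal G]\le2m^3e^{-\eta^2m/32}.\tag{2}$$

**Claim 1: The clear Borda rule satisfies the bounds in (i).**

Take $\eta=\sqrt{128\ln m/m}$, so that (2) is at most $2/m$. Assume $\mathcal G$, and let $x$ maximize $B_x$. If $x$ leads by more than $\eta$, it is the clear winner. By Lemma 6 with $k=1$, the lead is at most $\eta$ with probability $O(\log m/\sqrt m)$.

If there is no clear winner, then $\bar M_{yx}>0$ for some $y$ and $\bar M_{zy}>0$ for some $z$, which must differ from $x$. Thus $B_y>B_x-\eta$ and $B_z>B_x-2\eta$. By Lemma 6 with $k=2$, this has probability $O(\log^2m/m)$.

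**Claim 2: The status quo Borda rule with $\eta=\gamma/(64\sqrt{\ln m})$ satisfies the bounds in (ii).**

Assume $\mathcal G$. If $\bar M_{xo}>0$ for some $x\ne o$, then $B_x-B_z>\eta$ for all $z\ne x$, and so $x$ is the clear winner. Otherwise, $o$ is the clear winner. The tie probability is therefore bounded by (2), which is at most $\exp(-c\gamma^2m/\ln m)$ for $c=2^{-18}$ and large $m$.

Now suppose in addition that some $x$ satisfies $B_x-B_z>3\eta$ for all $z\ne x$. If $x\ne o$, then $\bar M_{xo}>0$. If $x=o$, then $\bar M_{yo}<0$ for all $y\ne o$. In both cases, $x$ is the clear winner. By Lemma 6, the lead is at most $3\eta$ with probability at most $1/m+32\eta\sqrt{\ln m}=1/m+\gamma/2$. Adding (2) gives at most $\gamma$ for large $m$. $\square$

**Remark 3.** For $\gamma=1/2$ and large $m$ and $n$, the rule in Theorem 3(ii) is $1/3$-far from trivial. Indeed, any two alternatives win with total probability at most $1/2+2/m+o(1)$, and anonymity keeps the rule far from dictatorships as in Corollary 1. Under the impartial culture, the best possible value of $\delta(1/3)$ in Theorem 2 thus lies between $\exp(-m^{O(1)})$ and $\exp(-\Omega(m/\log m))$.

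**Remark 4.** The clear Borda rule never has a Pareto-dominated clear winner, because $W^y_{xy}<0$ if all voters prefer $y$ to $x$. In Lemma 5, we may also let $g$ run the uniform random dictatorship with probability $1-\beta$ and the uniform lottery with probability $\beta>0$. The resulting SDS satisfies Theorem 3(i) and is $\beta$-*ex post* efficient in the sense of [7]: no Pareto-dominated alternative receives a probability above $\beta$.

## 4 Conclusion

We have studied how often a strategyproof voting rule has to leave the decision to chance. For a fixed number of alternatives, every Kelly-strategyproof rule that stays away from dictatorships and two-valued rules does so on a constant fraction of the profiles, however large the electorate. Hence no way of declaring ties in close elections can make plurality, Borda's rule, or any other such rule strategyproof while affecting only a vanishing share of elections. On the other hand, the constant decreases with the number of alternatives, and the rules that achieve this are close to Borda's rule.

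We have not determined the optimal dependence on $m$. For general rules, our bounds match up to the degree of the polynomial in the exponent. For anonymous and neutral rules, a large gap remains between $\exp(-m^{O(1)})$ and $O(\log^2m/m)$, and it is open whether their tie probability is always at least polynomial in $1/m$.

## Appendix: Omitted Proofs

### A.1 Lemmas for Theorem 2

**Proof of Lemma 1.** Let $R\in S_x$, and let $R'\notin S_x$ differ from $R$ only in voter $i$'s ranking. If $x$ is last in $R_i$, voter $i$ manipulates by moving from $R$ to $R'$. If $x$ is first in $R'_i$, he manipulates by moving from $R'$ to $R$. This proves (i). Part (ii) is Kelly-strategyproofness for supports of size one. $\square$

**Proof of Lemma 2.** Two successive $xy$-changes $t\to t'\to t''$ by the same voter combine to a single one. Indeed, if $t\notin D_{yx}$, then $t'\in D_{xy}$. Hence $t'\notin D_{yx}$, and so $t''\in D_{xy}$. Every $R'\in U_{xy}$ therefore arises from some $R\in S_x$ by at most one $xy$-change per voter.

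Let $R''$ arise from $R$ by making only the changes of those voters $i$ who have $x$ last in $R_i$ or first in $R'_i$. By Lemma 1, $R''\in S_x$. Every voter $i$ with $R''_i\ne R'_i$ has $y$ first in $R''_i=R_i$ or last in $R'_i$. If $R'\in S_y$, then Lemma 1, applied to the changes from $R'$ to $R''$, would give $R''\in S_y$. This is a contradiction. $\square$

**Proof of Lemma 3.** We use induction on $n$. For $n=0$, there is one profile and one leaf of weight 1, and the claim is immediate. Let $n\ge1$. We may assume that all $\Pr[E_k]$ are positive.

Let $\mu$ be the distribution of voter 1, and let $E_k^t=\{R_{-1}:(t,R_{-1})\in E_k\}$. These sections inherit (a) and (b). Define
$$g_k(t)=\frac{\Pr[E_k^t]}{\Pr[E_k]},\qquad p_k(t)=\mu(t)g_k(t),\qquad\xi=\frac{\rho}{4m}.$$
Then each $p_k$ is a probability distribution on $\mathcal R$.

*Case 1: $g_k(t)>1+\xi$ for some $k$ and $t$.* We skip voter 1. For each $k$, choose $t_k$ to maximize $g_k$, so that $g_k(t_k)\ge1$. Continue with the tree given by the induction hypothesis for $E_0^{t_0},\dots,E_r^{t_r}$. A leaf that meets all these sections becomes a leaf that meets all $E_k$, because voter 1 is free in it. Its weight is multiplied by $\kappa$. The total weight is thus at least
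$$\kappa(1+\xi)^C\prod_k\Pr[E_k]^C.$$
This suffices because $C\ln(1+\xi)\ge C\xi/2=\ln(1/\kappa)$.

*Case 2: $g_k(t)\le1+\xi$ for all $k$ and $t$.* We query voter 1 and, after answer $t$, continue with the tree for $E_0^t,\dots,E_r^t$. It remains to show that
$$\Psi:=\sum_t\mu(t)\prod_{k=0}^rg_k(t)^C\ge1.$$

Let $d_k$ be the total variation distance between $p_k$ and $\mu$. Then $d_k=\sum_t\mu(t)\max\{g_k(t)-1,0\}\le\xi$, and so $p_k(G_j^\pm)\ge3\rho/4$ for all $k$ and $j$. Let $K_k=\mathbb E_{p_k}[\ln g_k]$ be the Kullback–Leibler divergence of $p_k$ from $\mu$. Pinsker's inequality states that $K_k\ge2d_k^2$.

For $j\ge1$, condition (a) shows that $g_j$ equals its minimum on all of $G_j^-$ and its maximum on all of $G_j^+$. The minimum is positive because $p_j(G_j^-)>0$. Let $u_j$ be the difference between the maximum and the minimum of $\ln g_j$. Set $s_j=d_0+d_j$ and
$$\nu=p_0+\sum_{j=1}^rs_j\big(p_0(\,\cdot\mid G_j^+)-p_0(\,\cdot\mid G_j^-)\big).$$
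Since $\sum_js_j\le2r\xi\le\rho/2$, we have $\nu\ge p_0/3$. Hence $\nu$ is a probability distribution with the same support as $p_0$, and all $g_k$ are positive on this support.

By (b), $g_k(t^+)\ge g_k(t^-)$ for all $k$, all $t^+\in G_j^+$, and all $t^-\in G_j^-$. None of the $r$ shifts therefore decreases the expectation of any $\ln g_k$. In particular, $\mathbb E_\nu[\ln g_0]\ge K_0$. The $j$-th shift increases the expectation of $\ln g_j$ by $s_ju_j$. As the total variation distance between $p_0$ and $p_j$ is at most $s_j$, it follows that
$$\mathbb E_\nu[\ln g_j]\ge\mathbb E_{p_0}[\ln g_j]+s_ju_j\ge\mathbb E_{p_j}[\ln g_j]=K_j.$$

Next, we bound the cost of the shifts. We have $\nu/p_0-1=\sum_js_j\varphi_j$, where
$$\varphi_j=\frac{\mathbf 1_{G_j^+}}{p_0(G_j^+)}-\frac{\mathbf 1_{G_j^-}}{p_0(G_j^-)},\qquad\mathbb E_{p_0}[\varphi_j^2]\le\frac{8}{3\rho}.$$
Moreover, $s_j^2\le2d_0^2+2d_j^2\le K_0+K_j$. The inequality $\ln x\le x-1$ and the Cauchy–Schwarz inequality give
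$$\mathbb E_\nu\Big[\ln\frac\nu{p_0}\Big]\le\mathbb E_{p_0}\Big[\Big(\frac\nu{p_0}-1\Big)^2\Big]\le\frac{8r}{3\rho}\sum_{j=1}^rs_j^2\le\frac{3r^2}{\rho}\sum_{k=0}^rK_k.$$

Finally, we restrict the sum defining $\Psi$ to the support of $\nu$ and apply Jensen's inequality. Using $\mu=p_0/g_0$ on this support, we obtain
$$\begin{aligned}\ln\Psi&\ge\mathbb E_\nu\Big[\ln\frac\mu\nu+C\sum_{k=0}^r\ln g_k\Big]\\&=-\mathbb E_\nu\Big[\ln\frac\nu{p_0}\Big]+(C-1)\,\mathbb E_\nu[\ln g_0]+C\sum_{j=1}^r\mathbb E_\nu[\ln g_j]\\&\ge\Big(C-1-\frac{3r^2}\rho\Big)\sum_{k=0}^rK_k.\end{aligned}$$
This is non-negative because $C\ge3m^2/\rho$ and $r<m$. $\square$

**Proof of Lemma 4.** The claim is clear if $\tau(f)\ge m\theta$. Otherwise, $f$ returns a single alternative different from $d_{i,Q}(R)$ with probability at least $m\theta$. There are thus a ranking $t$, whose best alternative in $Q$ we call $x$, and an alternative $y\ne x$ such that $\Pr[f(t,R_{-i})=y]\ge\theta$. Choose $z\in Q\setminus\{x,y\}$.

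We define two events for the voters in $N\setminus\{i\}$.

- $E_1$ is the set $U_{yx}$ of the Kelly-strategyproof SDS $f(t,\cdot)$. It has probability at least $\theta$.
- $E_0$ consists of all $R_{-i}$ such that, for every $t'\in\mathcal R$, we have $f(t',R_{-i})=z$ if and only if $z$ is the best alternative of $Q$ in $t'$. It contains every $R_{-i}$ with $R\in\Lambda_{i,Q}$, so it has probability at least $\lambda$.

Let $G_1^-=[z,y]\subseteq D_{xy}$ and $G_1^+=[z,x]\subseteq D_{yx}$. Then $E_1$ satisfies (a) and (b) of Lemma 3. By Lemma 1, a change between two rankings with $z$ first does not affect membership in $S_z$. Hence $E_0$ satisfies (b). Lemma 3 yields a tree in which the leaves that meet $E_0$ and $E_1$ have a total weight of at least $(\lambda\theta)^C$.

Let $\ell$ be such a leaf, and let $\ell^+$ be the subcube obtained by adding $i$ as a free voter. We claim that $f$ randomizes somewhere in $\ell^+$. Suppose not, so that $f$ is a deterministic strategyproof rule on $\ell^+$.

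Take $R_{-i}\in\ell\cap E_0$. The one-voter rule $f(\cdot,R_{-i})$ picks voter $i$'s best alternative in its range $Q'$. By the definition of $E_0$, we have $z\in Q'$. For $w\ne z$, a ranking with $w$ first and $z$ second yields $z$ if and only if $w\notin Q'$. By the definition of $E_0$, it yields $z$ if and only if $w\notin Q$. Hence $Q'=Q$.

It follows that $f$ has at least three outcomes on $\ell^+$ and that voter $i$ can change the outcome. By Theorem 1, he is the dictator on $\ell^+$, and the range is $Q$. Thus $f(t,R'_{-i})=x$ for all $R'_{-i}\in\ell$. Since $\ell$ meets $E_1$, this contradicts Lemma 2.

Every such subcube $\ell^+$ therefore contains a profile at which $f$ randomizes. This profile has a probability of at least $\kappa$ times the weight of $\ell$. The subcubes are disjoint, so $\tau(f)\ge\kappa(\lambda\theta)^C$. $\square$

### A.2 Lemmas for Theorem 3

**Proof of Lemma 5.** Suppose that voter $i$ deviates from $R$ to $R'$ and obtains a different lottery that stochastically dominates the truthful one. We distinguish four cases.

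1. If neither profile has a clear winner, this contradicts the strong strategyproofness of $g$.
2. If the profiles have different clear winners $x$ and $y$, then $M_{xy}$ changes by more than 2, which is impossible.
3. If only $R'$ has a clear winner $x$, then $x$ dominates a lottery with full support, so $x$ is first in $R_i$. The change from $R'_i$ to $R_i$ is then an $xy$-change for every $y$. Hence $x$ is also the clear winner at $R$, a contradiction.
4. If only $R$ has a clear winner $x$, then a lottery with full support dominates $x$, so $x$ is last in $R_i$. The deviation is then an $xy$-change for every $y$. Hence $x$ is also the clear winner at $R'$, a contradiction. $\square$

**Proof of Lemma 6.** Let $L=2\sqrt{\ln m}$. Then $\Pr[Z_{(1)}>L]\le me^{-L^2/2}=1/m$. Let $\Phi$ be the standard normal distribution function, and let $H(z)=-\ln(1-\Phi(z))$. The derivative $H'$ is the normal hazard rate, which is increasing and at most $1+z$ for $z\ge0$. Thus $H'\le3\sqrt{\ln m}$ on $(-\infty,L]$.

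If $Z_{(1)}\le L$ and $Z_{(1)}-Z_{(k+1)}\le w$, then $H(Z_{(1)})-H(Z_{(k+1)})\le s$, where $s=3w\sqrt{\ln m}$. Applying $H$ to the $m$ normal variables gives independent standard exponential variables. Their two top spacings are independent and exponentially distributed with rates 1 and 2. The first spacing is at most $s$ with probability at most $s$. The sum of both is at most $s$ with probability at most $2\cdot s^2/2=s^2$. $\square$
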